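\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\KP}{\mathrm{KP}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{eg}{Example}

\begin{document}
\title{A classification of extended KP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the couplings of the KP hierarchy to $N$ pairs of sources with polynomial dispersion laws, a scaling symmetry for each pair, and otherwise arbitrary nonlinear terms. Up to formal substitutions there are three classes. The first is the extended KP hierarchy of Liu, Zeng and Lin, enlarged by one arbitrary polynomial for each pair and each flow. The other two, the Hirota--Ohta hierarchy and its symplectic counterpart, exist only for $N=1$. No Lax representation is assumed: four commuting flows suffice.
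\end{abstract}

\section{Introduction}

New fields can be added to the KP hierarchy in several ways without destroying the commutativity of its flows. The multi-component KP hierarchy \cite{DJKM} joins several copies of it. If only one KP field $u$ is present, two couplings are classical. Write $\p=\p_x$, $v=\p^{-1}u_y$ and $\KP(u)=\frac14u_{xxx}+3uu_x+\frac34v_y$. Mel'nikov's KP equation with self-consistent sources (KPSCS) of the second type \cite{Mel} is
\begin{equation}\label{sysA}
\begin{aligned}
u_t&=\KP(u)+\tfrac34\textstyle\sum_{i=1}^N\big[q_{i,xx}r_i-q_ir_{i,xx}+(q_ir_i)_y\big],\\
q_{i,t}&=q_{i,xxx}+3uq_{i,x}+\tfrac32\big(u_x+v+\textstyle\sum_jq_jr_j\big)q_i,\\
r_{i,t}&=r_{i,xxx}+3ur_{i,x}+\tfrac32\big(u_x-v-\textstyle\sum_jq_jr_j\big)r_i,
\end{aligned}
\end{equation}
and the coupled KP equation of Hirota and Ohta \cite{HO} is
\begin{equation}\label{sysD}
\begin{aligned}
u_t&=\KP(u)+\tfrac34(qr)_x,\\
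q_t&=-\tfrac12q_{xxx}+\tfrac32q_{xy}-3uq_x+3vq,\\
r_t&=-\tfrac12r_{xxx}-\tfrac32r_{xy}-3ur_x-3vr.
\end{aligned}
\end{equation}

Liu, Zeng and Lin \cite{LZL} placed both types of KPSCS in an extended KP hierarchy, which had also appeared in \cite{SSS}. For the KP operator $L$ and $B_n=L^n_+$, it consists of the flows $L_{t_n}=[B_n,L]$ together with
\begin{equation}\label{LZL}
L_{\tau_k}=\Big[B_k+\sum_{i=1}^Nq_i\p^{-1}r_i,L\Big],\qquad q_{i,t_n}=B_n(q_i),\qquad r_{i,t_n}=-B_n^*(r_i).
\end{equation}
Later work supplied dressing solutions and bilinear identities \cite{LLJZ,LLZ}, further ``bidirectional'' flows \cite{CS}, and a derivation of sources from binary Darboux transformations \cite{CDM}. These are all constructions, and they leave open which other source terms are compatible with the KP flows. The classification results known to us concern particular long wave--short wave models \cite{Shu}, scalar equations in $2+1$ dimensions \cite{FMN}, or systems in $1+1$ dimensions \cite{MNW}.

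In this paper we prove a converse to the construction of \cite{LZL}. We suppose that the KP flows $t_3,\dots,t_6$, written in the variables $x$ and $y$, extend to commuting flows on $u$ and $N$ pairs of sources. The nonlinear terms may have any order and degree, and may be nonlocal in $x$. For $N\ge2$, every such extension is mapped by a substitution to the hierarchy of \cite{LZL}, completed by flows of bidirectional type that can be chosen independently for each pair. For $N=1$ there are exactly two more possibilities, (\ref{sysD}) and the system (\ref{sysC}) below.

The proof uses the symbolic method \cite{SW,Wang}, including the degree-by-degree coprimality argument of \cite{SW}. It also uses two ideas of Zakharov and Schulman \cite{ZS80,ZS88}: integrability forces three-wave resonances to be degenerate, and higher amplitudes factorize through them. We show that the residues of the two-wave amplitudes satisfy functional equations which can be solved completely, and that they determine all nonlinear terms up to substitution.

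Section 2 defines the problem and constructs three hierarchies. Section 3 studies resonances, section 4 proves the classification, and section 5 gives conclusions.

\section{Three extended KP hierarchies}

Let $R_d=\C(p_1,\dots,p_d)[l_1,\dots,l_d]$. To describe a term of degree $d$ in the fields $u,q_i,r_i$, choose fields $f_1,\dots,f_d$, possibly repeated, and put the wave $\epsilon_je^{p_jx+l_jy}$ into $f_j$. The coefficient of the product of these $d$ waves is the \emph{symbol} of the term. It is symmetric in waves that belong to the same field.

Let $\A$ be the algebra of formal series in the fields, without constant term, whose symbols of degree $d$ lie in $R_d$. It is closed under composition and contains everything built from the fields by products, $\p^{\pm1}$ and $\p_y$. A \emph{flow} is a system $f_t=K^f$ with all $K^f\in\A$. It acts on $\A$ as a derivation commuting with $\p$ and $\p_y$.

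\begin{defi}
An \emph{extension} of the KP hierarchy is a family of commuting flows $K_n=\p_{t_n}$, $3\le n\le n_0$, where $6\le n_0\le\infty$, with the following properties.
\begin{itemize}
\item[(E1)] The flows are invariant under each scaling $q_i\to\lambda q_i$, $r_i\to\lambda^{-1}r_i$.
\item[(E2)] When all $q_i$ and $r_i$ vanish, they are the KP flows with $x=t_1$, $y=t_2$.
\item[(E3)] The linear terms in the equations for $q_i$ and $r_i$ have polynomial symbols.
\item[(E4)] For each $i$, the term of $u_{t_3}$ bilinear in $q_i,r_i$ cannot be removed by adding to $u$ an element of $\A$ bilinear in $q_i,r_i$.
\end{itemize}
\end{defi}

Condition (E4) says that each pair really acts as a source. By (E1), any pair that violates it can be set to zero consistently.

Two trivial operations preserve the definition: the \emph{interchange} $q_i\leftrightarrow r_i$, and the \emph{gauge transformation} $q_i\to e^{-\theta_i}q_i$, $r_i\to e^{\theta_i}r_i$ with $\theta_i$ linear in $x,y,t_n$. A \emph{substitution} is a map $\Phi=(\hat u,\hat q_i,\hat r_i)\in\A^{2N+1}$ that commutes with the scalings, has $\hat u=u+\cdots$, and has nonzero linear terms in all $\hat q_i,\hat r_i$. It is invertible when these linear terms are free of $\p_y$. It \emph{maps} $K_n$ to $\hat K_n$ if $\p_{t_n}\Phi=\hat K_n\circ\Phi$.

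We now construct three extensions. Put $\sigma=1$ in case A. In cases C and D put $N=1$, $\sigma=\mathrm{diag}(1,-1)$ and $Q=\left(\begin{smallmatrix}0&q\\r&0\end{smallmatrix}\right)$. Let $M_0=\sigma\p^2$ and
\begin{align*}
\text{(A)}\quad M&=\p^2+2u+\textstyle\sum_iq_i\p^{-1}r_i,\\
\text{(C)}\quad M&=\sigma(\p^2+2u-2qr)+Q\p+\p Q,\\
\text{(D)}\quad M&=\sigma(\p^2+2u)+Q.
\end{align*}
Case A is (\ref{LZL}) with $y=\tau_2$. Case D is Kakei's reduction of the two-component KP hierarchy \cite{Kak}, and case C comes from changing one sign in that reduction. Reductions of this kind are studied in \cite{BX}. Our claim about C is not that the reduction is new, but that it completes the list.

\begin{lemm}\label{dress}
There is a unique operator $\phi=1+\phi_1\p^{-1}+\cdots$, with the entries of $\phi_j$ in $\A$, such that $\phi_y=M\phi-\phi M_0$. Any solution of this equation whose coefficients all have entries in $\A$ is zero.
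\end{lemm}
\begin{proof}
Write the equation as $\phi_y-[M_0,\phi]=(M-M_0)\phi$. Let $\zeta$ be the symbol of $\p$, and put $p=\sum p_j$, $l=\sum l_j$. On the left, diagonal entries are multiplied by $l\mp((\zeta+p)^2-\zeta^2)$ and off-diagonal entries by $l\mp((\zeta+p)^2+\zeta^2)$. These factors have inverses of orders $-1$ and $-2$ in $R_d((\zeta^{-1}))$. The right side has order at most $0$ on the diagonal and at most $1$ off it, and it involves only terms of $\phi$ of lower degree. Both claims follow by induction on the degree.
\end{proof}

Set $L_n=\phi\sigma^{n-1}\p^n\phi^{-1}$ and $B_n=(L_n)_+$. Let $s_n(p,l)$ be the polynomial with $s_n(z+\eta,z^2+\eta^2)=z^n+\eta^n$.

\begin{prop}\label{models}
The equations
\begin{equation}\label{lax}
M_{t_n}=B_{n,y}+[B_n,M],\qquad n\ge2,
\end{equation}
supplemented in case A by $q_{i,t_n}=B_n(q_i)$ and $r_{i,t_n}=-B_n^*(r_i)$, define commuting flows satisfying (E1)--(E3). The linear terms for $q$ and $r$ have symbols $p^n$ and $-(-p)^n$ in case A, and $s_n(p,l)$ and $-s_n(-p,-l)$ in cases C and D.
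\end{prop}
\begin{proof}
Since $L_{n,y}=[M,L_n]$, the right side $Z_n$ of (\ref{lax}) also equals
\[
Z_n=-(L_n)_{-,y}-[(L_n)_-,M].
\]
In case A this has order at most $0$. By \cite[Lemma 1]{LZL}, its negative part is
\[
\textstyle\sum_i\big(B_n(q_i)\p^{-1}r_i-q_i\p^{-1}B_n^*(r_i)\big),
\]
so (\ref{lax}) defines a flow.

In cases C and D put $X^\dagger=J^{-1}X^*J$, where $*$ includes transposition and $J=\left(\begin{smallmatrix}0&1\\\pm1&0\end{smallmatrix}\right)$, with the upper sign for C. Then $M^\dagger=-M$ and $M_0^\dagger=-M_0$, so Lemma~\ref{dress} gives $\phi^\dagger=\phi^{-1}$. Hence $L_n$, $B_n$ and $Z_n$ are odd under $\dagger$. Also, $Z_n$ is a differential operator of order at most $1$ whose coefficient of $\p$ is off-diagonal. The odd operators of this form are $a\sigma+\tilde Q\p+\p\tilde Q$ in case C and $a\sigma+\tilde Q$ in case D, with $a$ scalar and $\tilde Q$ off-diagonal. So (\ref{lax}) again defines a flow.

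The operator $X=\phi_{t_n}+(L_n)_-\phi$ satisfies $X_y=MX-XM_0$, so it vanishes by Lemma~\ref{dress}. Thus the Sato equations $\phi_{t_n}=-(L_n)_-\phi$ hold. As usual \cite{Dic}, they imply $B_{n,t_m}-B_{m,t_n}+[B_n,B_m]=0$, and therefore the commutativity of the flows on $\phi$, $M$, $q_i$ and $r_i$.

Property (E1) is evident. When $q=r=0$, the first diagonal entry of $\phi$ is the KP dressing operator, which gives (E2).

It remains to find the linear terms in cases C and D. Put $\rho=(\zeta+p)^2+\zeta^2$. To first order, the entry $\phi^{12}$ is a nonzero polynomial in $\zeta$ divided by $l-\rho$, and $L_n^{12}=-s_n(p,\rho)\phi^{12}$. This differs from $-s_n(p,l)\phi^{12}$ by a polynomial in $\zeta$. Hence $\phi^{12}_{t_n}=s_n(p,l)\phi^{12}$ to first order. The entry $\phi^{21}$ is treated in the same way.
\end{proof}

Property (E4) is checked in section 3. We list the first flows, which are found by comparing powers of $\p$ in (\ref{lax}).

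\begin{eg}[Case A]
Here $B_2=\p^2+2u$ and
\begin{equation}\label{t2}
u_{t_2}=u_y+\textstyle\sum_i(q_ir_i)_x,\quad q_{i,t_2}=q_{i,xx}+2uq_i,\quad r_{i,t_2}=-r_{i,xx}-2ur_i.
\end{equation}
The $t_3$-flow is (\ref{sysA}).
\end{eg}

\begin{eg}[Case D]
Here $B_3=\p^3+\frac32(u\p+\p u)+\frac32\sigma(v+Q_x)$, and the $t_3$-flow is (\ref{sysD}).
\end{eg}

\begin{eg}[Case C]
With $Y=u+\sigma Q_x$ we have
\[
B_3=\p^3+\tfrac32(Y\p+\p Y)+\tfrac32(v+qr_x-q_xr)\sigma.
\]
The $t_3$-flow is
\begin{equation}\label{sysC}
\begin{aligned}
u_t&=\KP(u)+\Big[\tfrac34\big(q_yr-qr_y+q_xr_x-(qr)_{xx}\big)-6uqr+3q^2r^2\Big]_x,\\
q_t&=-\tfrac12q_{xxx}+\tfrac32q_{xy}-3(uq)_x+3vq+3q(qr)_x,\\
r_t&=-\tfrac12r_{xxx}-\tfrac32r_{xy}-3(ur)_x-3vr+3r(qr)_x.
\end{aligned}
\end{equation}
\end{eg}

\section{Resonances}

From now on we use $w=\p^{-1}u$ as the KP field and write $\bp=(p,l)$. By (E1) the linear part of an extension is diagonal. Let $\om_n^f(\bp)$ be its symbol for the field $f$, and let $\Sigma^f\subset\C^6$ be the surface traced by
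\[
\om^f=(p,l,\om_3^f,\dots,\om_6^f).
\]
For the KP field, put $p=z-\bar z$ and $l=z^2-\bar z^2$; the bar does not denote conjugation. Then $\om^w_n=z^n-\bar z^n$, so that
\[
\om^w=\gamma(z)-\gamma(\bar z),\qquad \gamma(z)=(z,z^2,\dots,z^6).
\]
We shall use two facts.
\begin{itemize}
\item[(V1)] Any six vectors $\gamma'(\zeta)$ with distinct $\zeta$ are linearly independent. So are $\gamma'(z_1),\gamma''(z_1),\gamma'(z_2),\gamma''(z_2)$ for $z_1\ne z_2$.
\item[(V2)] Suppose that a vector $(0,1,*,*,*,*)$ depending only on a parameter $\eta$ is a combination of at most three vectors $\gamma'(\zeta_j)$. Then at least two of the $\zeta_j$ are locally functions of $\eta$.
\end{itemize}
The first is polynomial interpolation. For the second, the first two components force at least two nonzero coefficients, and the expansion is unique by (V1).

\subsection{Amplitudes}

To a term in $f_1,\dots,f_d$ in the equation for $f$ we attach the functions
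\[
D_n=\sum_{j=1}^d\om_n^{f_j}(\bp_j)-\om_n^f\Big(\sum_{j=1}^d\bp_j\Big)\in R_d.
\]

\begin{lemm}\label{obstr}
Let $K_n$ and $\hat K_n$ be commuting families with the same diagonal linear parts, and let $\Phi$ be a substitution, possibly with arbitrary rational symbols. Suppose that all $\mathcal E_n=\hat K_n\circ\Phi-\p_{t_n}\Phi$ vanish below degree $d$, and let $E_n$ be their parts of degree $d$. Then
\[
D_mE_n=D_nE_m,
\]
and adding a term $X$ of degree $d$ to $\Phi$ replaces $E_n$ by $E_n-D_nX$. The same statements hold for $\mathcal E_n=[G,K_n]$ when $X$ is added to a flow $G$.
\end{lemm}
\begin{proof}
Since both families commute, $\p_{t_m}\mathcal E_n-\hat K_m'(\Phi)\mathcal E_n$ is symmetric in $m,n$. Its part of degree $d$ is $D_mE_n$. For commutators, use the Jacobi identity instead. The effect of $X$ in degree $d$ involves only the linear parts.
\end{proof}

If some $D_n\neq0$, a unique rational $X$ therefore removes all the $E_n$. If the $E_n$ lie in $R_d$, the denominator of $X$ divides every $D_n$. In particular, $X\in R_d$ when $D_3,\dots,D_6$ are coprime in $R_d$.

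Apply this to the map from the linearized flows to a given extension. Its symbols $T_{12},T_{123},\dots$ are the \emph{amplitudes} of the formal multi-wave solution. Writing $K^{(d)}_n$ for the symbols of degree $d$, we have
\begin{equation}\label{amp}
D_nT_{12}=K_n^{(2)},\qquad
D_nT_{123}=K_n^{(3)}+\sum_{\{i,j\}}K_n^{(2)}(\bp_i+\bp_j,\bp_k)\,T_{ij},
\end{equation}
where $k$ is the remaining index.

By (E1), the only quadratic terms are of the kinds $ww\to w$, $wq_i\to q_i$, $wr_i\to r_i$ and $q_ir_i\to w$. Each has $D_3\ne0$, because of the term $3l^2/4p$ in $\om_3^w$. Condition (E4) says exactly that the amplitude of $q_ir_i\to w$ is not in $R_2$. The equation for $T_{123}$ will be justified by Lemma~\ref{coprime}.

\subsection{Dispersion laws}

\begin{lemm}\label{disp}
After an interchange and a gauge transformation, each pair $(q,r)$ of an extension has
\begin{equation}\label{law}
\om^q=\gamma(z)+\beta(\eta),\qquad \om^r=-\gamma(\bar z)-\beta(\eta),
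\end{equation}
where either
\begin{itemize}
\item[(I)] $\beta(\eta)=(0,\eta,\beta_3(\eta),\dots,\beta_6(\eta))$ with polynomials $\beta_n$, or
\item[(II)] $\beta=\gamma$.
\end{itemize}
The same formulas hold for the flows with $n>6$. The functions $D_3,\dots,D_6$ of $qr\to w$ have exactly one common prime factor, and it is a simple common factor. It vanishes where the two waves can be assigned the same $\eta$.
\end{lemm}
\begin{proof}
By (E4) there is a common prime factor. Let $H$ be the zero set of any such factor. On $H$,
\begin{equation}\label{res}
\om^q(\bp_1)+\om^r(\bp_2)=\gamma(z)-\gamma(\bar z),
\end{equation}
and generically $z\ne\bar z$. Near a generic point choose nonvanishing vector fields $\xi,\xi'$ on $H$ with $\xi\bp_2=0$ and $\xi'\bp_1=0$. Neither of them annihilates both $z$ and $\bar z$.

Along an integral curve of $\xi'$, the vector
\[
\xi\om^q=(\xi z)\gamma'(z)-(\xi\bar z)\gamma'(\bar z)
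\]
stays in one tangent plane of $\Sigma^q$. If $\xi z\cdot\xi'z\ne0$ at some point, its values at three nearby points of the curve would be independent by (V1). Hence $\xi z\cdot\xi'z=0$, and likewise $\xi\bar z\cdot\xi'\bar z=0$. After an interchange we may assume $\xi'z=\xi\bar z=0$.

The projections of $H$ to the planes of $\bp_1$ and $\bp_2$ are submersions, since otherwise $\xi$ or $\xi'$ could be chosen to move both $z$ and $\bar z$. So $z$ is a function of $\bp_1=(p,l)$. Normalizing $\xi z=1$, we get
\begin{equation}\label{star}
(\p_p+2z\p_l)\,\om^q=\gamma'(z),\qquad(\p_p+2z\p_l)\,z=1.
\end{equation}
The third component of the first equation is $3z^2-2z\,\p_l\om^q_3-\p_p\om_3^q=0$.

If this quadratic is reducible over $\C(p,l)$, then $z$ is a polynomial, because $\C[p,l]$ is integrally closed. The equation $z_p+2zz_l=1$ excludes $\deg_lz\ge2$ by comparison of degrees. It also excludes $\deg_lz=1$, since the leading coefficient $a(p)$ would satisfy $a'+2a^2=0$. Hence $z=p+\text{const}$, and a gauge transformation makes $z=p$. Then (\ref{star}) says that $\om^q-\gamma(z)$ is a polynomial in $\eta=l-p^2$. This is case I.

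If the quadratic is irreducible, both of its roots $z_1,z_2$ satisfy (\ref{star}), by conjugation. Put $X_j=\p_p+2z_j\p_l$. The vector
\[
[X_1,X_2]\,\om^q=(X_1z_2)\gamma''(z_2)-(X_2z_1)\gamma''(z_1)
\]
lies in the tangent plane, which is spanned by $\gamma'(z_1)$ and $\gamma'(z_2)$. By (V1), $X_1z_2=X_2z_1=0$. So $\om^q-\gamma(z_1)-\gamma(z_2)$ is constant, and a gauge transformation removes it. This is case II.

In both cases (\ref{res}) gives the formula for $\om^r$ on an open set, hence everywhere. It also identifies $H$ with the irreducible hypersurface of equal $\eta$.

Any other common prime would give a function $\zeta(\bp_1)$ with $\gamma'(\zeta)$ tangent to $\Sigma^q$ and $(\p_p+2\zeta\p_l)\zeta=\pm1$. The minus sign occurs exactly when a further interchange is needed. By (V2) in case I and (V1) in case II, $\zeta$ must be $z$ or, in case II, $\eta$. The sign is therefore plus, and we obtain the same hypersurface $H$.

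If all the $D_n$ vanished doubly on $H$, then $\Sigma^q$ and $\Sigma^w$ would have the same tangent plane at corresponding points. This is impossible, because $\gamma'(\bar z)$ is not tangent to $\Sigma^q$.

Finally, for $n>6$, (E4) and (\ref{amp}) show that $D_n$ vanishes on $H$. Hence $\om_n^q=z^n+\beta_n(\eta)$ and $\om^r_n=-\bar z^n-\beta_n(\eta)$ with a polynomial $\beta_n$. In case II, symmetry in $z,\eta$ gives $\beta_n=\eta^n+\text{const}$, and the constant is gauged away.
\end{proof}

We denote the waves by $w(z,\bar z)$, $q(z,\eta)$ and $r(\bar z,\eta)$. The parameters that appear as arguments of $\gamma$ will be called \emph{nodes}. A wave of type I has one node, and every other wave has two. The tangent plane at a wave contains $\gamma'(\zeta)$ for each node $\zeta$. For type I it also contains $\beta'(\eta)$.

\begin{lemm}\label{coprime}
If every pair has the form (\ref{law}), then for each term of degree $d\ge3$ the functions $D_3,\dots,D_6$ are coprime in $R_d$.
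\end{lemm}
\begin{proof}
Suppose that a prime divides all of them, and let $H\subset\C^{2d}$ be its zero set. The $p_j$ are algebraically independent on $H$. The map $\sum_j\om^{f_j}(\bp_j)$ sends the hypersurface $H$ into a surface. So at a generic point of $H$, the tangent planes of the $d$ waves span at most three dimensions.

Let $\nu$ be the total number of nodes. At least $\nu-1$ of them are algebraically independent on $H$. If $\nu\ge5$, four distinct nodes contradict (V1).

If $\nu\le4$, some wave is of type I. Three nodes are still independent, since for $\nu=3$ they are the $\pm p_j$. The vector $\beta'(\eta)$ of that wave is then a combination of the three corresponding vectors $\gamma'$, which contradicts (V2).
\end{proof}

\subsection{Residues}

Since $\om^r(\bp)=-\om^q(-\bp)$, the functions $D_n$ of $wq\to q$ and $wr\to r$ are, up to sign, those of $qr\to w$ after a linear change of variables. By Lemma~\ref{disp}, each of these three amplitudes has at most one pole, and it is simple. The poles correspond to the resonances
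\begin{gather*}
w(a,b)+q(b,\eta)\to q(a,\eta),\qquad w(a,b)+r(a,\eta)\to r(b,\eta),\\
q(a,\eta)+r(b,\eta)\to w(a,b).
\end{gather*}
Define rational functions $V,\bar V,U$ by the leading terms at these poles:
\begin{equation}\label{residues}
\begin{aligned}
w(a,b'),\ q(b,\eta):&\quad T\sim V(a,b;\eta)/(b'-b),\\
w(a',b),\ r(a,\eta):&\quad T\sim \bar V(a,b;\eta)/(a-a'),\\
q(a,\eta),\ r(b,\eta'):&\quad T\sim U(a,b;\eta)/(\eta'-\eta).
\end{aligned}
\end{equation}
Condition (E4) means $U\ne0$. For the waves $w(a,b')$ and $w(b,c)$, the KP equation has $K_3^{(2)}=3p_1p_2$ and $D_3=3p_1p_2(b'-b)(a-c)/(p_1+p_2)$. Hence
\begin{equation}\label{ww}
T=\frac1{b'-b}+\frac1{c-a}.
\end{equation}

We compute the residues for the three hierarchies of section 2. In case A, the flow (\ref{t2}) gives
\begin{equation}\label{UA}
U=V=\bar V=1.
\end{equation}
For type II, the term $qr\to w$ has
\[
D_3=-3(\eta'-\eta)(a-\eta)(b-\eta)+O\big((\eta'-\eta)^2\big).
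\]
At $\eta'=\eta$, the symbol of the source in $w_t$ is $\frac34(a-\eta)(b-\eta)$ for (\ref{sysC}) and $\frac34$ for (\ref{sysD}). Therefore
\begin{equation}\label{UCD}
U=-\tfrac14\big[(a-\eta)(b-\eta)\big]^{-\mu},
\end{equation}
with $\mu=0$ in case C and $\mu=1$ in case D. In particular, all three hierarchies satisfy (E4).

Now consider three waves. Let $T_{12,3}$ be the two-wave amplitude of wave $3$ and the wave produced by $1$ and $2$, and define $T_{1,23}$ similarly. An amplitude forbidden by (E1) is zero.

\begin{lemm}\label{factor}
Let $x_1,x_2$ be part of a local coordinate system, and suppose that $p_1,p_2,p_3$ are independent on $S=\{x_1=x_2=0\}$. Suppose that $x_1=0$ is a resonance of waves $1,2$, and that $x_2=0$ is a resonance of waves $2,3$ unless $T_{23}=0$. Suppose also that $x_1T_{12}$, $x_2T_{23}$ and $T_{13}$ are regular at a generic point of $S$. Then
\[
\Big[x_2\,(x_1T_{12}T_{12,3})\big|_{x_1=0}\Big]_S=\Big[x_1\,(x_2T_{23}T_{1,23})\big|_{x_2=0}\Big]_S .
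\]
\end{lemm}
\begin{proof}
Put $W=x_1x_2T_{123}$. The elements of $R_3$ are regular at a generic point of $S$, so by (\ref{amp}) each $D_nW$ is regular there. By Lemma~\ref{coprime}, $W$ itself is regular.

Multiply (\ref{amp}) by $x_1x_2$ and restrict to $x_1=0$. Only the term with $T_{12}$ survives. On this hypersurface, the function $D_n$ of the three waves coincides with that of the pair $(12,3)$, so the factor $K_n^{(2)}$ in that term equals $D_nT_{12,3}$. Some $D_n$ does not vanish identically there, again by Lemma~\ref{coprime}. Hence
\[
W|_{x_1=0}=x_2\,(x_1T_{12}T_{12,3})|_{x_1=0}.
\]
The same argument applies on $x_2=0$, and gives zero if $T_{23}=0$. Both sides of the claimed identity thus equal $W|_S$.
\end{proof}

\section{Classification}

We first enlarge hierarchy A so that it realizes every dispersion law of type I.

\begin{prop}\label{enlarge}
For any polynomials $\alpha,\beta_1,\dots,\beta_N$, there is a unique flow $G[\alpha;\beta_1,\dots,\beta_N]$ that commutes with hierarchy A and has the linear symbols
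\[
\alpha(z)-\alpha(\bar z),\qquad \alpha(z)+\beta_i(\eta),\qquad-\alpha(\bar z)-\beta_i(\eta)
\]
for $w$, $q_i$ and $r_i$. All these flows commute. For any polynomials $\beta_{n,i}$, the flows $G[z^n;\beta_{n,1},\dots,\beta_{n,N}]$, $n\ge3$, form an extension with the residues (\ref{UA}).
\end{prop}
\begin{proof}
Let $K_n$ be the flows of hierarchy A and $T$ their two-wave amplitudes. Form $D$ from the prescribed linear symbols in the same way as $D_n$. It vanishes on every pole of $T$, so $G^{(2)}=DT$ lies in $R_2$. With this choice $[G,K_n]$ vanishes through degree $2$. Lemmas~\ref{obstr} and~\ref{coprime} then supply the higher terms, in $R_d$, one degree at a time. They respect the scalings.

A flow without linear part that commutes with $K_3,\dots,K_6$ is zero, because its lowest term $X$ satisfies $D_nX=0$. This proves uniqueness and, applied to commutators, commutativity. Uniqueness for $N=0$ gives (E2). The two-wave amplitudes are still $T$, which gives (\ref{UA}) and (E4).
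\end{proof}

The flow $G[z^k;\eta,\dots,\eta]$ equals $\p_{t_k}+\p_y-\p_{t_2}$, which is the $\tau_k$-flow in (\ref{LZL}). So Proposition~\ref{enlarge} contains the hierarchies of \cite{LZL} for all $k$. The scalar bidirectional flows of \cite{CS} with $k=2$ have the linear parts in which $\beta_1=\dots=\beta_N$.

\begin{theo}\label{main}
Every extension of the KP hierarchy by $N\ge1$ pairs of sources is mapped, after interchanges and a gauge transformation, by a substitution into exactly one of the following classes:
\begin{itemize}
\item[(A)] the flows $G[z^n;\beta_{n,1},\dots,\beta_{n,N}]$, with arbitrary polynomials $\beta_{n,i}$;
\item[(C)] the hierarchy of (\ref{sysC}), with $N=1$;
\item[(D)] the Hirota--Ohta hierarchy of (\ref{sysD}), with $N=1$.
\end{itemize}
In cases C and D the substitution is invertible. In case A its linear part is
\[
\hat q_i=f_i(\p)q_i,\qquad \hat r_i=\bar f_i(\p)\,g_i(-\p_y-\p^2)\,r_i,
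\]
with rational functions $f_i,\bar f_i$ and polynomials $g_i$. Conversely, all the listed hierarchies are extensions with $n_0=\infty$.
\end{theo}
\begin{proof}
The converse has been proved above. Given an extension, bring each pair to the form (\ref{law}). In each use of Lemma~\ref{factor} below, the three wave numbers $p_j$ are independent linear functions of the nodes on $S$, and no other pole of $T_{12}$, $T_{23}$ or $T_{13}$ contains $S$.

\emph{Step 1: functional equations.} Fix one pair. Apply Lemma~\ref{factor} to the waves $w(a,b')$, $q(b,\eta)$, $r(c,\eta')$, with $x_1=b'-b$ and $x_2=\eta'-\eta$. By (\ref{residues}) and (\ref{ww}),
\begin{equation}\label{fe1}
V(a,b;\eta)\,U(a,c;\eta)=U(b,c;\eta).
\end{equation}
The waves $q(a,\eta)$, $r(b,\eta')$, $w(b',c)$, with $x_1=\eta'-\eta$ and $x_2=b-b'$, give
\begin{equation}\label{fe2}
\bar V(b,c;\eta)\,U(a,c;\eta)=U(a,b;\eta).
\end{equation}
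Since $U\ne0$, fixing a generic value of $a$ in (\ref{fe1}) shows that $U$ factorizes. Thus there are rational functions $F,\bar F$ with
\[
U(a,b;\eta)=F(a,\eta)\bar F(b,\eta),\quad
V(a,b;\eta)=\frac{F(b,\eta)}{F(a,\eta)},\quad
\bar V(a,b;\eta)=\frac{\bar F(a,\eta)}{\bar F(b,\eta)}.
\]

\emph{Step 2: the possible factors.} Let $h(z,\eta)$ be an irreducible factor of $F$ that involves $z$, with exponent $\kappa\ne0$. Then $V$ has a pole of order $|\kappa|$. It lies on $h(a,\eta)=0$ if $\kappa>0$, and on $h(b,\eta)=0$ if $\kappa<0$. On the other hand, an amplitude multiplied by its prime lies in $R_2$.

For type I the primes are $b'-b$, $a-a'$ and $\eta'-\eta$, so $U,V,\bar V\in\C(a,b)[\eta]$. Hence $h$ does not involve $\eta$, and the same holds for the factors of $\bar F$. Writing $p_q$ and $p_r$ for the wave numbers of $q$ and $r$, we get
\begin{equation}\label{UI}
U=f(p_q)\,\bar f(p_r)\,g(\eta),
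\end{equation}
with $f,\bar f$ rational and $g$ a polynomial.

For type II the prime of $wq\to q$ is $(b'-b)(b'-\eta)$. So $(b-\eta)V$ is a polynomial in $a,b,\eta$ divided by a polynomial in the wave numbers $a-b$ and $b+\eta$. The factors of this denominator are invariant under $(a,b,\eta)\mapsto(a+s,b+s,\eta-s)$. Hence either $h$ is a function of $z+\eta$, or $h=z-\eta$ and $\kappa=-1$. The prime $(a-a')(\eta-a')$ of $wr\to r$ gives the same conclusion for $\bar F$. Therefore
\begin{equation}\label{UII}
U=\frac{f(p_q)\,\bar f(p_r)\,g(\eta)}{(a-\eta)^{\mu}(b-\eta)^{\bar\mu}},\qquad
V=\frac{f(b+\eta)}{f(a+\eta)}\Big(\frac{a-\eta}{b-\eta}\Big)^{\mu},
\end{equation}
where $\mu,\bar\mu\in\{0,1\}$ and $f,\bar f,g$ are rational.

\emph{Step 3: pairs of type II.} Suppose that $(q,r)$ has type II. Apply Lemma~\ref{factor} to $q(a,b)$, $r(c',b')$, $q(c,e)$, with $x_1=b'-b$ and $x_2=c'-c$. The two nodes of each wave can be exchanged, so both $x_1=0$ and $x_2=0$ are resonances $qr\to w$. We obtain
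\[
U(a,c;b)\,V(a,c;e)=U(e,b;c)\,V(e,b;a).
\]
On inserting (\ref{UII}), the factors $f$ and $\bar f$ cancel, leaving
\[
g(b)=(-1)^{\mu+\bar\mu}g(c).
\]
Hence $g$ is constant and $\bar\mu=\mu$.

Suppose that there is a second pair $(q_i,r_i)$, of either type. Replace the third wave by $q_i(c,e)$. Now $T_{23}=T_{13}=0$ by (E1), and Lemma~\ref{factor} gives
\[
U(a,c;b)\,V_i(a,c;e)=0.
\]
This is impossible, since $V_i\ne0$ by Step 1. So either all pairs have type I, or $N=1$.

\emph{Step 4: the substitution.} If all pairs have type I, let $\hat K_n$ be the flows of Proposition~\ref{enlarge} with the same linear parts as $K_n$. Otherwise let $\hat K_n$ be hierarchy C if $\mu=0$, and hierarchy D if $\mu=1$. Denote its amplitudes and residues by hats. Comparing (\ref{UI}) and (\ref{UII}) with (\ref{UA}) and (\ref{UCD}), we find for each pair nonzero symbols $\Phi_q,\Phi_r\in R_1$ with
\begin{equation}\label{match}
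U=\hat U\,\Phi_q\Phi_r.
\end{equation}
They have the form stated in the theorem, and for type II they do not depend on $l$. Take them, together with $\Phi_w=1$, as the linear part of $\Phi$.

For a quadratic term $f_1f_2\to f$, the error in Lemma~\ref{obstr} is
\[
E_n=D_n\big(\hat T\,\Phi_{f_1}\Phi_{f_2}-\Phi_fT\big).
\]
The bracket vanishes for $ww\to w$ by (E2). It has no residue for $qr\to w$ by (\ref{match}). It has no residue in the other two cases either, because (\ref{fe1}) and (\ref{fe2}) express $V$ and $\bar V$ through $U$ in both hierarchies. So the bracket lies in $R_2$, and we take it as the quadratic part of $\Phi$. In each degree $d\ge3$, Lemmas~\ref{obstr} and~\ref{coprime} give a correction in $R_d$ that removes the error for all $n$ simultaneously. This constructs $\Phi$.

Finally, the three classes are disjoint. A substitution preserves the dispersion laws, and their number of nodes separates A from C and D. For type II, it multiplies $U$ by $\Phi_q\Phi_r$. Since $\Phi_q$ is symmetric in $a,\eta$, its order along $a=\eta$ is even. Thus the parity of $\mu$ is invariant, and it separates C from D.
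\end{proof}

For example, suppose that the linear terms of the $t_3$-equations are $q_{i,xxx}$ and $r_{i,xxx}$. Then every pair has type I with $\beta_{3,i}=0$. Whatever its nonlinear terms, the $t_3$-flow of the extension is mapped by a substitution to Mel'nikov's system (\ref{sysA}).

\section{Conclusions}

We have determined all extensions of the KP hierarchy that satisfy (E1)--(E4), up to substitutions. For two or more pairs of sources, the squared eigenfunction coupling of \cite{LZL} is the only one, and the remaining freedom consists of the polynomials $\beta_{n,i}$ in the dispersion laws. For one pair there are two further hierarchies, which differ in the parity $\mu$. In every case, the four flows $t_3,\dots,t_6$ already force a map to an infinite commuting hierarchy.

The substitutions are formal series, and we make no claim about their convergence. In class A they are invertible only when the polynomials $g_i$ are constant. The classification uses $x$ and $y$ as space variables, so the first type of KPSCS enters through the flow $\tau_3$ and is not classified as an isolated equation. Condition (E1) excludes interactions in which two sources combine into a third. It remains open to treat such interactions, and to decide whether a single higher flow can replace $t_4,t_5,t_6$.

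\begin{thebibliography}{99}
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Operator approach to the Kadomtsev--Petviashvili equation. Transformation groups for soliton equations III, J. Phys. Soc. Jpn. 50 (1981) 3806.
\bibitem{Mel} V.K. Mel'nikov, On equations for wave interactions, Lett. Math. Phys. 7 (1983) 129.
\bibitem{HO} R. Hirota, Y. Ohta, Hierarchies of coupled soliton equations I, J. Phys. Soc. Jpn. 60 (1991) 798.
\bibitem{LZL} X. Liu, Y. Zeng, R. Lin, A new extended KP hierarchy, arXiv:0710.4015.
\bibitem{SSS} A.M. Samoilenko, V.G. Samoilenko, Yu.M. Sidorenko, Hierarchy of the Kadomtsev--Petviashvili equations under nonlocal constraints, Ukrainian Math. J. 51 (1999) 86.
\bibitem{LLJZ} X. Liu, R. Lin, B. Jin, Y. Zeng, A generalized dressing approach for solving the extended KP and the extended mKP hierarchy, arXiv:0905.1402.
\bibitem{LLZ} R. Lin, X. Liu, Y. Zeng, Bilinear identities and Hirota's bilinear forms for an extended Kadomtsev--Petviashvili hierarchy, arXiv:1302.5477.
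\bibitem{CS} O.I. Chvartatskyi, Yu.M. Sydorenko, A new bidirectional generalization of (2+1)-dimensional matrix $k$-constrained KP hierarchy, arXiv:1303.6510.
\bibitem{CDM} O. Chvartatskyi, A. Dimakis, F. M\"uller-Hoissen, Self-consistent sources for integrable equations via deformations of binary Darboux transformations, arXiv:1510.05166.
\bibitem{Shu} E.I. Shul'man, On the integrability of the equations of the short wave--long wave resonant interaction, Dokl. Akad. Nauk SSSR 259 (1981) 579.
\bibitem{FMN} E.V. Ferapontov, A. Moro, V.S. Novikov, Integrable equations in 2+1 dimensions: deformations of dispersionless limits, arXiv:0903.3586.
\bibitem{MNW} A.V. Mikhailov, V. Novikov, J.P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.
\bibitem{SW} J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410.
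\bibitem{Wang} J.P. Wang, On the structure of (2+1)-dimensional commutative and noncommutative integrable equations, arXiv:nlin/0606036.
\bibitem{ZS80} V.E. Zakharov, E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980) 192.
\bibitem{ZS88} V.E. Zakharov, E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283.
\bibitem{Kak} S. Kakei, Dressing method and the coupled KP hierarchy, arXiv:solv-int/9909024.
\bibitem{BX} L.V. Bogdanov, L. Xue, A class of reductions of the two-component KP hierarchy and the Hirota--Ohta system, arXiv:2112.12759.
\bibitem{Dic} L.A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.
\end{thebibliography}

\end{document}
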